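# Arakelov inequalities and asymptotic vanishing for perverse sheaves on moduli of curves and abelian varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arapura and Patel proved that perverse sheaves on $\mathcal M_{g,n}$ and $\mathcal A_{g,n}$ have nonnegative Euler characteristic. On $\mathcal M_{g,n}$ and $\mathcal A_g$ we replace zero by an explicit positive multiple of the degree of the support. The same holds on all finite-volume Hermitian locally symmetric varieties, and on all varieties with a finite period map. On $\mathcal A_{g,n}$ we classify the cases of equality. We also prove that, in towers of covers of these moduli spaces, the cohomology of any perverse sheaf is asymptotically concentrated in degree zero.

## 1. Introduction

Varieties are complex, reduced and quasi-projective, and sheaves are algebraically constructible. Coefficients lie in any field in Theorem A, and in $\mathbb C$ in Theorems B and C. On a stack, Euler characteristics and integrals are computed on a finite étale cover by a variety and divided by its degree. We write $\mathcal A_{g,n}$ for the $n$-th fibre power of the universal family over $\mathcal A_g$.

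### Known results

Arapura and Patel [AP] proved $\chi(P)\ge0$ for perverse sheaves $P$ on $\mathcal M_{g,n}$ and $\mathcal A_{g,n}$. Related results for semiabelian and projective varieties are in [FK, LMW, AW, DW]. By Gromov's theorem [Gr], a smooth *compact* subvariety of $\mathcal A_g$ has $\chi\ne0$. Arapura and Patel left open whether this holds without compactness. The strongest later results I know are these.

* Akdenizli and Tran [AT] proved nonnegativity on finite-volume Hermitian locally symmetric varieties, with strict inequality when $P$ has full support.
* Arapura, Mese and Patel [AMP] proved strict inequality on $\mathcal M_{g,n}$ for full support. They also treat full support on a smooth subvariety $Z$, assuming $\chi(Z)\neq0$.
* Akdenizli and Memariansorkhabi [AM] proved strict inequality for all $P\ne0$ on ball quotients $X$, with bounds in terms of the systole. For compact $Z\subset X$ they obtain inequality (1) below with $\omega=c_1(K_X)/(\dim X+1)$.
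* Arapura [Ar] conjectured asymptotic vanishing in towers for Hodge modules on projective varieties with large algebraic fundamental group. He proved it for varieties with finite Albanese map and for Kodaira fibrations, leaving the locally symmetric case open.

### New results

For an irreducible closed subvariety $Z\subset X$, put $\varepsilon_Z=(-1)^{\dim Z}\mathrm{Eu}_Z$, where $\mathrm{Eu}_Z$ is the local Euler obstruction. Put $e(Z)=\int\varepsilon_Z\,d\chi$. If $Z$ is smooth, then $e(Z)=(-1)^{\dim Z}\chi(Z)$.

Every constructible function is uniquely a sum $\varphi=\sum m_Z(\varphi)\varepsilon_Z$. It is *effective* if all $m_Z(\varphi)\ge0$, a condition which is local in the analytic topology. The stalkwise Euler characteristic of a perverse sheaf $P$ is effective. Its coefficients $m_Z(P)$ are the multiplicities of the characteristic cycle. For a component $Z$ of the support, $m_Z(P)$ is the generic rank of $P$ along $Z$. Moreover $\chi(X,P)=\sum m_Z(P)e(Z)$. See [Di, §§4.1, 4.3, 5.2].

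Consider the following spaces $X$ with $(1,1)$-forms $\omega$.

| | $X$ | $\omega$ |
|---|---|---|
| (a) | $\mathcal A_g$ | $2\lambda/g$ |
| (b) | $\mathcal M_{g,n}$, with $2g-2+n>0$ | $\kappa_1/(4g-4+2n)$ |
| (c) | a bounded symmetric domain modulo a torsion-free lattice | $c_1(K_X)/\dim X$ |
| (d) | a variety with a polarized integral variation of Hodge structure whose period map is proper with finite fibres | $\lambda/\nu$ |

Here $\lambda=\sum p\,c_1(E^{p,q})$ is computed from the Hodge metrics on the Hodge bundles $E^{p,q}$, and $\nu=\frac14\sum(p-q)^2h^{p,q}$. The form $\kappa_1$ is the Weil–Petersson representative of the class $\kappa_1$ (see §5.3). The form $c_1(K_X)$ is computed from the Bergman metric.

We also allow finite étale covers of these spaces. We allow products too, with $\omega=\sum t_\alpha\omega_\alpha$ for any $t_\alpha>0$ with $\sum t_\alpha=1$.

**Theorem A.** *For every irreducible closed $Z\subset X$ of dimension $d$,*
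$$e(Z)\ \ge\ \deg_\omega Z:=\int_{Z_{\rm reg}}\omega^d\ >\ 0.\tag{1}$$
*Consequently every nonzero perverse sheaf $P$ on $X$ satisfies*
$$\chi(X,P)\ \ge\ \sum_Z m_Z(P)\deg_\omega Z\ >\ 0 .$$

For example, if $Z\subset\mathcal A_g$ is smooth or a local complete intersection, then $\mathbb Q_Z[d]$ is perverse, so
$$(-1)^d\chi(Z)\ \ge\ (2/g)^d\int_Z\lambda^d\ >\ 0 .$$
This answers the question in [AP]. For $d=1$ it is the classical Arakelov inequality, with equality for the curve of powers $E^g$ of elliptic curves.

For a compact ball quotient $Z=X$ of dimension $d$, Hirzebruch proportionality gives $e(X)/\deg_\omega X=(d+1)(1+1/d)^{-d}$. Thus case (c) is sharp up to a factor of at most $(d+1)/2$ in each dimension. I do not claim that the constant in (b) is optimal.

On $\mathcal A_{g,n}$ with $n>0$, the Euler characteristic can vanish. Call a simple perverse sheaf on an abelian variety $A$ *degenerate* if it has the form $L\otimes q^*Q[\dim A']$. Here $A'\neq0$ is an abelian subvariety, $q:A\to A/A'$ is the quotient, $Q$ is perverse, and $L$ is a rank one local system.

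**Theorem B.** *Let $S$ be a smooth variety covered by Theorem A, and let $\pi:X\to S$ be an abelian scheme, for instance a level cover of $\mathcal A_{g,n}\to\mathcal A_g$. Let $P$ be perverse on $X$.*

1. *The function $\varphi_P(s)=\chi(X_s,P|_{X_s})$ is effective, and $\chi(X,P)\ge\sum m_Z(\varphi_P)\deg_\omega Z$.*
2. *Suppose $P$ is simple, and put $B=\pi(\operatorname{supp}P)$. Then $\chi(X,P)=0$ if and only if, for general $s\in B$, all simple constituents of $P|_{X_s}[-\dim B]$ are degenerate.*

The last theorem shows that the nonnegativity in [AP] comes from a vanishing theorem.

**Theorem C.** *Let $S$ be a connected variety which is a finite étale cover of a space of type (a), (b) or (c), or a product of such varieties. Let $X\to S$ be an abelian scheme, possibly $X=S$. Let $X_k\to X$ be the covers given by subgroups $\Gamma_k\subset\Gamma=\pi_1(X)$ of finite index $d_k$. Assume that each $\gamma\neq1$ acts without fixed points on $\Gamma/\Gamma_k$ for all large $k$. Then every perverse sheaf $P$ on $X$ satisfies*
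$$\lim_{k\to\infty}\frac{\dim H^i(X_k,P)}{d_k}=\begin{cases}\chi(X,P)&i=0,\\0&i\ne0.\end{cases}$$

The hypothesis holds for any nested sequence of normal subgroups with trivial intersection. For compact locally symmetric varieties, Theorem C gives the vanishing conjectured in [Ar], without assuming that $P$ underlies a Hodge module.

### Method

Theorem A rests on a pointwise lower bound for the top Chern form of a subvariety. Nakano or dual Nakano positivity gives this form a sign [Fi], but Griffiths positivity does not [Gp]. On a subvariety, the ambient curvature and the second fundamental form contribute one term of each Nakano type. We combine them into the expected determinant of a random quaternionic matrix (§2). Sections 3 and 4 show that the boundary contributes nothing to the resulting Gauss–Bonnet formula.

## 2. A pointwise inequality

Let $Y$ be a complex manifold of dimension $d\ge1$. Let $(F,h)$ be a Hermitian holomorphic vector bundle with curvature $\sum\Theta_{i\bar j}\,dz_i\wedge d\bar z_j$, and let $\theta:T_Y\to F$ be a holomorphic bundle map. Put $\theta_i=\theta(\partial/\partial z_i)$ and
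$$g_{i\bar j}=h(\theta_i,\theta_j),\qquad \omega=\frac{\sqrt{-1}}{2\pi}\sum g_{i\bar j}\,dz_i\wedge d\bar z_j,\qquad R_{i\bar ja\bar b}=-h(\Theta_{i\bar j}\theta_a,\theta_b).$$
We use the following condition, which is preserved by pullback.

**(C)** The tensor $R_{i\bar ja\bar b}$ is symmetric in $i,a$ (hence also in $j,b$), and every Hermitian matrix $u$ satisfies
$$\sum R_{i\bar ja\bar b}\,u_{ij}u_{ab}\ \ge\ \Big(\sum g_{i\bar j}u_{ij}\Big)^2 .$$

**Proposition 1.** *Assume (C). Suppose $\theta$ is generically injective, with image contained in a rank $d$ subbundle $T\subset F$. Then the induced metric on $T^\vee$ is Griffiths semipositive, and $c_d(T^\vee,h)\ge\omega^d$.*

*Proof.* By continuity we may work at a point where $\theta$ is injective. Choose coordinates with $g_{i\bar j}=\delta_{ij}$ there. By the Gauss equation, minus the curvature tensor of $T$ is
$$\tilde R_{i\bar ja\bar b}=R_{i\bar ja\bar b}+\sum_\beta B^\beta_{ia}\overline{B^\beta_{jb}},$$
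where the matrices $B^\beta$ are the components of the second fundamental form.

By (C), the quadratic form $\sum R_{i\bar ja\bar b}u_{ij}u_{ab}-(\operatorname{tr}u)^2$ on Hermitian matrices is a sum of squares of real linear forms. Polarizing, we find Hermitian matrices $H^0=I,H^1,\dots,H^r$ with
$$R_{i\bar ja\bar b}=\sum_\alpha H^\alpha_{ij}H^\alpha_{ab}=\sum_\alpha H^\alpha_{ib}\overline{H^\alpha_{ja}}.\tag{2}$$
The second equality uses the symmetry in $j,b$. Therefore
$$\sum\tilde R_{i\bar ja\bar b}v_i\bar v_jw_a\bar w_b=\sum_\alpha\Big|\sum H^\alpha_{ib}v_i\bar w_b\Big|^2+\sum_\beta\Big|\sum B^\beta_{ia}v_iw_a\Big|^2\ge0,$$
which is the first assertion.

Expanding the determinant gives $c_d(T^\vee,h)=\Phi\prod_k\frac{\sqrt{-1}}{2\pi}dz_k\wedge d\bar z_k$, where
$$\Phi=\frac1{d!}\sum_{\sigma_1,\dots,\sigma_4\in\mathfrak S_d}\operatorname{sgn}(\sigma_1\sigma_2\sigma_3\sigma_4)\prod_{k=1}^d\tilde R_{\sigma_1(k)\,\overline{\sigma_2(k)}\,\sigma_3(k)\,\overline{\sigma_4(k)}} .$$
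We must show that $\Phi\ge d!$.

Take independent standard real Gaussians $t_\alpha$ and standard complex Gaussians $s_\beta$, so that $\mathbb E s_\beta^2=0$ and $\mathbb E|s_\beta|^2=1$. Put
$$H=\sum t_\alpha H^\alpha,\qquad B=\sum s_\beta B^\beta,\qquad M=\begin{pmatrix}B&H\\-\bar H&\bar B\end{pmatrix}.$$
We claim that
$$\Phi=\mathbb E\det M.\tag{3}$$

Work in the exterior algebra on generators $x_k,y_k,x'_k,y'_k$ for $1\le k\le d$. Its even part is commutative. Let $q=q_1+q_2+q_3+q_4$, where
$$q_1=\sum B_{ia}x_iy_a,\quad q_2=\sum H_{ib}x_iy'_b,\quad q_3=-\sum\overline{H_{ja}}\,x'_jy_a,\quad q_4=\sum\overline{B_{jb}}\,x'_jy'_b .$$
Then $q^{2d}/(2d)!=(\det M)\,\mathbf v$, where $\mathbf v=\prod_k x_ky_kx'_ky'_k$.

We have $\mathbb Eq_1^2=\mathbb Eq_4^2=0$, and the product of a $B$-term with an $H$-term has mean zero. Also
$$\mathbb Eq_2^2=\sum R_{i\bar ba\bar j}\,x_iy'_bx_ay'_j=0,$$
because $R$ is symmetric in $i,a$. Likewise $\mathbb Eq_3^2=0$. Using (2) and $x_iy'_bx'_jy_a=-x_iy_ax'_jy'_b$, we get
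$$\tfrac12\mathbb Eq^2=\mathbb E(q_1q_4+q_2q_3)=\sum\tilde R_{i\bar ja\bar b}\,x_iy_ax'_jy'_b .$$
The Gaussian moment formula now gives $\mathbb Eq^{2d}/(2d)!=(\frac12\mathbb Eq^2)^d/d!=\Phi\,\mathbf v$. This proves (3).

Matrices of the shape of $M$ form the algebra of $d\times d$ quaternionic matrices. Their complex determinants are real, since $\bar M$ is similar to $M$. They are nonnegative, since $\mathrm{GL}_d(\mathbb H)$ is connected.

Fix all variables except $t=t_0$. As $H^0=I$, the determinant $\det M$ is a monic polynomial of degree $2d$ in $t$, and it is nonnegative on $\mathbb R$. It therefore equals $|p(t)|^2$ for a monic $p\in\mathbb C[t]$ of degree $d$. The monic Hermite polynomials are orthogonal for the Gaussian measure, and the one of degree $d$ has squared norm $d!$. Hence $\mathbb E_t|p(t)|^2\ge d!$. Averaging over the other variables gives $\Phi\ge d!$. ∎

## 3. Chern forms of metrics with logarithmic growth

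Let $\bar Y$ be a projective manifold of dimension $d$, let $D$ be an effective divisor, and put $Y=\bar Y\setminus D$. Let $\psi=\log|s_D|^2\le-2$, for a smooth metric on $\mathcal O(D)$.

Let $Q$ be a vector bundle on $\bar Y$. A smooth metric $h$ on $Q|_Y$ has *logarithmic growth* if $|\psi|^{-N}h_0\le h\le|\psi|^Nh_0$ for some $N$ and some smooth metric $h_0$ on $Q$. This property passes to subbundles, quotients, duals, tensor products and pullbacks.

The next lemma is a variant of results in [Ko, Xi]. We include a proof.

**Lemma 2.** *If $h$ is Griffiths semipositive with logarithmic growth, then $c_d(Q,h)$ is integrable and $\int_Yc_d(Q,h)=\int_{\bar Y}c_d(Q)$.*

*Proof. Step 1.* Let $\alpha$ be a Kähler form on $\bar Y$, and write $\alpha_u=\alpha+dd^cu$. Suppose $u$ is smooth on $Y$, with $\alpha_u\ge0$ and $|u|\le C\log|\psi|$. We show that $\int_Y\alpha_u^d=\int_{\bar Y}\alpha^d$.

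Let $v,w$ be smooth on $Y$, with $\alpha_v,\alpha_w\ge0$ and $v-w\to+\infty$ at $D$. For a regular value $t$ of $v-w$, Stokes' theorem gives
$$\int_{v-w<t}(\alpha_v^d-\alpha_w^d)=\int_{v-w=t}d^c(v-w)\wedge\sum_k\alpha_v^k\alpha_w^{d-1-k}\ge0 .$$
Hence $\int_Y\alpha_w^d\le\int_Y\alpha_v^d$.

Choose $c>0$ with $\alpha_{c\psi}\ge0$ on $Y$. Apply this comparison to $(v,w)=(0,(1-\epsilon)u+\epsilon c\psi)$ and to $(v,w)=(u,\epsilon c\psi)$. We get
$$(1-\epsilon)^d\int_Y\alpha_u^d\le\int_Y\alpha^d,\qquad(1-\epsilon)^d\int_Y\alpha^d\le\int_Y\alpha_u^d .$$
Let $\epsilon\to0$.

*Step 2.* Let $L_1,\dots,L_d$ be line bundles with metrics of logarithmic growth and Chern forms $\eta_i\ge0$. For small $t_i\ge0$, Step 1 gives
$$\int_Y\Big(\alpha+\sum t_i\eta_i\Big)^d=\Big([\alpha]+\sum t_ic_1(L_i)\Big)^d .$$
All terms in the expansion of the left side are nonnegative, hence finite. Comparing coefficients gives $\int_Y\eta_1\cdots\eta_d=L_1\cdots L_d$.

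*Step 3.* Let $p:\mathbb P(Q)\to\bar Y$ parametrize rank one quotients. The metric on $\mathcal O(1)$ has logarithmic growth and Chern form $\eta\ge0$. The Segre forms $s_k=p_*\eta^{\operatorname{rk}Q-1+k}$ satisfy $\sum s_k=c(Q^\vee,h)^{-1}$ pointwise [Mou, Dv], and the same identity holds in cohomology.

So it suffices to treat products $s_{k_1}\cdots s_{k_l}$ of total degree $d$. Each is the fibre integral of a product of pullbacks of $\eta$ to the $l$-fold fibre power of $\mathbb P(Q)$. Apply Step 2 on that manifold. ∎

Step 2 also shows that the integrals $\int_Z\lambda^d$ in Theorem A are intersection numbers of canonically extended Hodge bundles.

## 4. An index formula

Let $Z$ be irreducible of dimension $d\ge1$. A *model* of $Z$ consists of a connected projective manifold $\bar Y$, a simple normal crossing (snc) divisor $D=\bigcup D_i$, and a proper, surjective, generically finite map $f:Y=\bar Y\setminus D\to Z$.

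Consider a vector bundle $F$ on $\bar Y$ and a map $\theta:T_{\bar Y}(-\log D)\to F$ with the following two properties.

**(T1)** Over $Y$, the maps $\theta^\vee:F^\vee\to\Omega_Y$ and $f^*\Omega_Z\to\Omega_Y$ have the same image sheaf.

**(T2)** Let $y\in D$, and let $z_1\cdots z_r=0$ define $D$ in coordinates centred at $y$. Then $\theta(\sum_{i\le r}a_iz_i\partial_{z_i})$ is nonzero at $y$ for all real $a_i\ge0$ that are not all zero.

We need one local computation. Suppose a map of normal crossing pairs pulls back the boundary coordinates as $w_j=\text{unit}\cdot\prod z_i^{m_{ji}}$. At $y$, its logarithmic differential sends
$$\sum_ia_iz_i\partial_{z_i}\longmapsto\sum_j\Big(\sum_im_{ji}a_i\Big)w_j\partial_{w_j}.\tag{4}$$
If $D_i$ maps into the boundary, then some $m_{ji}>0$. It follows that (T2), like (T1), survives birational modification of the model.

**Proposition 3.** *Assume (T1) and (T2). After a birational modification, the image of $\theta$ lies in a rank $d$ subbundle $T\subset F$, and*
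$$\int_{\bar Y}c_d(T^\vee)=\deg f\cdot e(Z).$$

*Proof.* Embed $Z$ as a closed subvariety of a smooth variety $M$ with snc compactification $(\bar M,D_M)$. After modification, $f$ extends to $\bar f:\bar Y\to\bar M$. By properness, $\bar f^{-1}(D_M)=D$ as sets. The differential
$$\theta':T_{\bar Y}(-\log D)\to F'=\bar f^*T_{\bar M}(-\log D_M)$$
satisfies (T1), and it satisfies (T2) by (4).

Both $\theta$ and $\theta'$ are generically injective. Resolving the corresponding rational sections of Grassmann bundles gives rank $d$ subbundles $T\subset F$ and $T'\subset F'$ containing their images.

The logarithmic index theorem [WZ, Theorem 1.6] computes an Euler characteristic on $M$ by intersecting the zero section of $\Omega_{\bar M}(\log D_M)$ with the closure of the characteristic cycle. By linearity, $e(Z)$ is this intersection number for the closure of the conormal variety of $Z$. The total space of $\ker(F'^\vee\to T'^\vee)$ maps properly onto that closure, with degree $\deg f$. A subbundle meets the zero section in the top Chern class of the quotient. Hence
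$$\int_{\bar Y} c_d(T'^\vee)=\deg f\cdot e(Z).$$

It remains to show that $T$ and $T'$ have the same Euler number. The sheaves $T^\vee$ and $T'^\vee$ are the images of $\theta^\vee$ and $\theta'^\vee$. So (T1) gives an isomorphism $T|_Y\cong T'|_Y$ carrying $\theta$ to $\theta'$.

The section $z_i\partial_{z_i}$ of $T_{\bar Y}(-\log D)|_{D_i}$ is independent of coordinates. Extend it to a $C^\infty$ section $\xi_i$ on $\bar Y$. Choose a smooth function $\rho_i:\bar Y\to[0,1]$ that equals $1$ on $D_i$ and is supported within distance $\epsilon$ of $D_i$. Put $\xi=\sum\rho_i\xi_i$.

For small $\epsilon$, the section $\theta(\xi)$ has no zero on $D$. Otherwise, take zeros $y_\epsilon\in D$ along a sequence $\epsilon\to0$, with $y_\epsilon\to y$ and $\rho_i(y_\epsilon)\to a_i$. Then $\max a_i=1$, and $a_i=0$ unless $y\in D_i$. Moreover $\theta(\sum a_i\xi_i(y))=0$, contradicting (T2). The same argument applies to $\theta'(\xi)$.

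Thus $\theta(\xi)$ and $\theta'(\xi)$ agree on $Y$, and their zeros lie in a compact subset of $Y$. A common perturbation with compact support in $Y$ makes them transverse to the zero section. Counting zeros shows that the Euler numbers agree. ∎

Combining the last three results gives the following criterion.

**Corollary 4.** *Suppose $(F,\theta)$ satisfies (T1) and (T2), and $h$ is a metric on $F|_Y$ of logarithmic growth satisfying (C). Then*
$$\deg f\cdot e(Z)=\int_Yc_d(T^\vee,h)\ \ge\ \int_Y\omega^d\ >\ 0 .$$

## 5. Proof of Theorem A

The case $d=0$ is trivial. The statement about $P$ follows from (1).

### 5.1 Reductions

We use the fact that a finite map $p$ sends effective functions to effective functions [AMSS, Proposition 7.2]. Evaluation at a general point shows that the coefficient of $\varepsilon_{p(Z)}$ in $p_*\varepsilon_Z$ is $\deg(Z/p(Z))$. So (1) on the target of $p$ implies (1) on its source, for the form $p^*\omega$. We may also pass to finite étale covers.

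An *arc to infinity* in $X$ is a holomorphic map from a punctured disc that extends to a projective compactification of $X$ and sends the centre to the boundary. We reduce cases (a), (c) and (d) to the following one.

**(H)** $X$ carries a polarized real variation of Hodge structure whose period map is locally an embedding. The monodromy of every arc to infinity is unipotent and nontrivial. The form is $\omega=\lambda/\nu$.

In case (d), pass to a neat arithmetic group $\Gamma$. By [BBT, Theorem 1.1], the image of $X$ in the period space $\Gamma\backslash\mathcal D$ is a quasi-projective variety, and $X$ maps to it algebraically. This map is finite, so we may replace $X$ by its image, which is closed. Local monodromy is unipotent by Borel's lemma and neatness. An arc with trivial monodromy extends into $\Gamma\backslash\mathcal D$ by Griffiths' extension theorem [Sch, §4], so it does not go to infinity.

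Case (a) is a special case of (d), with $\nu=g/2$.

In case (c), use the adjoint variation. It has $E^{-1,1}=T_X$ and $E^{1,-1}=\Omega_X$, so $\lambda=2c_1(K_X)$ and $\nu=2\dim X$. By Margulis arithmeticity, a finite cover of $X$ is a product of neat arithmetic quotients and ball quotients. The ball quotients are compactified by cusps [Mok], whose stabilizers are unipotent after a further cover [Hu]. So local monodromy is unipotent. An arc with trivial monodromy lifts to the bounded domain and extends across the puncture, so it does not go to infinity.

We may therefore assume $X=\prod X_\alpha$, where each factor satisfies (H) or is a variety finite étale over some $\mathcal M_{g,n}$.

Choose a model of $Z$ such that $\bar Y$ maps to a projective compactification of each $X_\alpha$. For each curve factor, we also require that $Y\to\mathcal M_{g,n}$ extend to $\bar Y\to\overline{\mathcal M}_{g,n}$. This is possible because that stack has a finite cover by a projective scheme. Each $D_i$ maps into the boundary of at least one factor.

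For each factor we construct $(F_\alpha,\theta_\alpha,h_\alpha)$ with these properties.

1. Over $Y$, the image of $\theta_\alpha^\vee$ is the image of the pullback of $\Omega_{X_\alpha}$.
2. We have $\theta_\alpha(\sum a_iz_i\partial_{z_i})\ne0$ at $y$ if all $a_i\ge0$, and $a_i>0$ for some $D_i$ mapping into the boundary of $X_\alpha$.
3. The metric $h_\alpha$ has logarithmic growth and satisfies (C), and its associated form is the pullback of $\omega_\alpha$.

Then $F=\bigoplus F_\alpha$ satisfies (T1) and (T2). The metric $\bigoplus t_\alpha h_\alpha$ satisfies (C), because $\sum t_\alpha x_\alpha^2\ge(\sum t_\alpha x_\alpha)^2$. Corollary 4 then gives (1). We now drop the index $\alpha$.

### 5.2 Factors of type (H)

Pull the variation back to $Y$. By the nilpotent orbit theorem [Sch], $E=\bigoplus E^{p,q}$ extends to $\bar Y$ as the graded bundle of the Hodge filtration on Deligne's canonical extension. Let $F=\operatorname{End}E$, let $\theta$ be the logarithmic Higgs field, and put
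$$h(\phi,\phi')=\nu^{-1}\operatorname{tr}(\phi\phi'^*).$$
This metric has logarithmic growth by the norm estimates of [CKS, §5].

The horizontal tangent bundle is a subbundle both of $\operatorname{End}E$ and of the tangent bundle of the period domain. The differential of the period map takes values in it and equals $\theta$. Since the period map is locally an embedding on the factor, property 1 follows.

For property 2, let $N_i$ be the logarithms of the local monodromies, and put $N=\sum a_iN_i$. By (H), some $N_i$ with $a_i>0$ is nonzero. The monodromy weight filtration is constant on the open cone spanned by the $N_i$ with $a_i>0$ [CK]. If $N$ were zero, this whole cone would therefore be zero. So $N\neq0$.

The operator $N$ is a morphism of type $(-1,-1)$ of the limit mixed Hodge structure at $y$. By strictness, its associated graded for the Hodge filtration is nonzero. Up to a nonzero constant, this graded map is the value of $\theta(\sum a_iz_i\partial_{z_i})$ at $y$.

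For property 3, recall that $E$ has curvature $[\theta_j^*,\theta_i]$ and that $[\theta_i,\theta_a]=0$ [Sch, §7]. Hence
$$R_{i\bar ja\bar b}=\nu^{-1}\operatorname{tr}\big([[\theta_i,\theta_j^*],\theta_a]\,\theta_b^*\big)=\nu^{-1}\operatorname{tr}\big([\theta_i,\theta_j^*][\theta_a,\theta_b^*]\big).$$
This is symmetric in $i,a$ by the Jacobi identity.

Let $\Upsilon$ act on $E^{p,q}$ by $(p-q)/2$. Then $\operatorname{tr}\Upsilon^2=\nu$ and $[\Upsilon,\theta_i]=-\theta_i$, so
$$\operatorname{tr}\big(\Upsilon[\theta_j^*,\theta_i]\big)=\operatorname{tr}(\theta_i\theta_j^*)=\nu\,g_{i\bar j}.\tag{5}$$
Since the curvature of $E$ is traceless, (5) says that $\lambda=\nu\omega$.

For Hermitian $u$, the operator $W=\sum u_{ij}[\theta_i,\theta_j^*]$ is self-adjoint. Cauchy–Schwarz and (5) give
$$\sum R_{i\bar ja\bar b}u_{ij}u_{ab}=\frac{\operatorname{tr}W^2}{\nu}\ge\frac{(\operatorname{tr}\Upsilon W)^2}{\nu^2}=\Big(\sum g_{i\bar j}u_{ij}\Big)^2 .$$
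This is (C).

### 5.3 Curve factors

Let $F$ be the pullback of the logarithmic tangent bundle of $\overline{\mathcal M}_{g,n}$, and let $\theta$ be the logarithmic differential. Property 1 is clear, and property 2 follows from (4).

Give each punctured curve its complete metric of curvature $-1$, which has area $\mathsf A=2\pi(2g-2+n)$. Represent $\theta_i$ by a harmonic Beltrami differential $\mu_i$. The Weil–Petersson metric and the form $\kappa_1$ are
$$\langle\mu_i,\mu_j\rangle=\int\mu_i\bar\mu_j\,dA,\qquad\kappa_1=\frac{\sqrt{-1}}{2\pi^2}\sum\langle\mu_i,\mu_j\rangle\,dz_i\wedge d\bar z_j .$$
This form represents the class $\kappa_1$ [W1, W3]. Put $h=\mathsf A^{-1}\langle\ ,\ \rangle$. Its associated form is $\pi\kappa_1/\mathsf A=\kappa_1/(4g-4+2n)$.

Near the boundary, in plumbing coordinates $(t,s)$, the Weil–Petersson metric is comparable to
$$\sum_j\frac{|dt_j|^2}{|t_j|^2\,|\log|t_j||^3}+\sum_l|ds_l|^2$$
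by [Ma, W2]. So $h$ has logarithmic growth.

Let $G=2(\Delta+2)^{-1}$, where $\Delta\ge0$ is the Laplacian of the curve. This operator is positive and self-adjoint, fixes the constants, and has a positive symmetric kernel $G(x,y)$. The Tromba–Wolpert curvature formula ([W1]; see also [W4] for punctured curves) reads
$$\mathsf A\,R_{i\bar ja\bar b}=\int G(\mu_i\bar\mu_j)\,\mu_a\bar\mu_b\,dA+\int G(\mu_i\bar\mu_b)\,\mu_a\bar\mu_j\,dA .$$
It is symmetric in $i,a$.

For Hermitian $u$, put $U(x,y)=\sum u_{ij}\mu_i(x)\overline{\mu_j(y)}$ and $\phi(x)=U(x,x)$. The function $\phi$ is real, and
$$\mathsf A\sum R_{i\bar ja\bar b}u_{ij}u_{ab}=\int G(\phi)\,\phi\,dA+\iint G(x,y)\,|U(x,y)|^2\,dA\,dA\ \ge\ \frac1{\mathsf A}\Big(\int\phi\,dA\Big)^2 .$$
The inequality follows by dropping the double integral and projecting $\phi$ onto the constants. Since $\int\phi\,dA=\mathsf A\sum g_{i\bar j}u_{ij}$, this is (C). Theorem A is proved. ∎

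## 6. Proof of Theorem B

We use two results about a perverse sheaf $Q$ on a complex abelian variety $A$ [KW, We, Sn].

* For characters $\rho$ of $\pi_1(A)$ outside a proper Zariski closed set, $H^i(A,Q\otimes L_\rho)=0$ for $i\ne0$. Here $L_\rho$ is the associated local system. In particular $\chi(A,Q)\ge0$.
* If $Q$ is simple, then $\chi(A,Q)=0$ exactly when $Q$ is degenerate.

The next lemma adapts the relative generic vanishing argument of [KW] to abelian schemes.

**Lemma 5.** *Let $\pi:X\to S$ be an abelian scheme over a smooth variety, and let $P$ be perverse on $X$. Each $s_0\in S$ has a contractible neighbourhood $W$ with the following property. For all characters $\rho$ of $\Lambda=\pi_1(\pi^{-1}W)=\pi_1(X_{s_0})$ outside a proper Zariski closed set $\Sigma$, the complex $R\pi_*(P\otimes L_\rho)$ is perverse on $W$.*

*Proof.* Choose Whitney stratifications adapted to $P$ for which $\pi$ is a stratified map. All the complexes $R\pi_*(P\otimes L_\rho)$ are then constructible for the same stratification. Choose $W$ meeting the strata in finitely many connected pieces, and choose one point $s$ in each piece.

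If the piece has dimension $r$, then $P|_{X_s}[-r]\in{}^pD^{\le0}$. Generic vanishing gives $H^i(X_s,P\otimes L_\rho)=0$ for $i>-r$ and general $\rho$. Thus $R\pi_*(P\otimes L_\rho)\in{}^pD^{\le0}$ for general $\rho$. Apply the same argument to the Verdier dual of $P$. ∎

Twisting by $L_\rho$ does not change the Euler characteristics of the fibres. So $\varphi_P$ is locally the stalkwise Euler characteristic of a perverse sheaf, and hence is effective. Since $\chi(X,P)=\int\varphi_P\,d\chi$, part 1 follows from Theorem A. In particular, $\chi(X,P)=0$ if and only if $\varphi_P=0$.

Now let $P$ be simple. Choose a dense affine open set $U\subset B$ on which $\varphi_P$ is constant and $P|_{X_s}[-\dim B]$ is perverse. The degeneracy condition in part 2 is equivalent to $\varphi_P|_U=0$. It therefore holds if $\chi(X,P)=0$.

Conversely, suppose $\varphi_P|_U=0$. The open immersion $j:\pi^{-1}U\to\pi^{-1}B$ is affine, so $j_!j^*P$ is perverse. Its Euler characteristic is $\int_U\varphi_P\,d\chi=0$. It surjects onto the simple object $P$. Both $P$ and the kernel have nonnegative Euler characteristic, so $\chi(X,P)=0$. ∎

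## 7. Proof of Theorem C

The proof is a topological version of Gromov's argument [Gr], which combines hard Lefschetz with a bounded primitive of the Kähler form.

### 7.1 Inputs

The variety $S$ has the following two properties, both stable under products.

**(V1)** There is an ample line bundle $L$ on $S$ such that $c_1(L)$ is represented by a form whose lift to the universal cover has a primitive. This primitive is bounded for a metric lifted from $S$.

For locally symmetric $S$, take $L=K_S$, which is ample by Baily–Borel and [Mok], and use [Gr, 0.3.A]. For moduli of curves, take the ample class $\kappa_1$ and use McMullen's bounded primitive of the Weil–Petersson form [Mc, Theorem 1.5].

**(V2)** The loop of every arc to infinity has infinite order in $\pi_1(S)$.

For locally symmetric $S$ this was shown in §5.1. For moduli of curves, stable reduction shows that a power of the loop is a nontrivial product of positive powers of Dehn twists about disjoint curves.

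We also use two theorems.

* *Decomposition and hard Lefschetz* [Moc]. The direct image of a semisimple complex perverse sheaf under a projective map is a direct sum of shifted semisimple perverse sheaves. For a semisimple perverse sheaf on a projective variety, the $i$-th power of an ample class maps $H^{-i}$ isomorphically onto $H^i$.
* *Lück approximation over $\mathbb C$* ([Ja], extending [Lü]). Let $V_k=\mathbb C[\Gamma/\Gamma_k]$, with $\Gamma_k$ as in Theorem C. For any matrix over $\mathbb C[\Gamma]$, the dimension of its kernel on $V_k$, divided by $d_k$, converges to the von Neumann dimension of its kernel on $\ell^2(\Gamma)$.

Call a sequence $(F_k)$ of constructible complexes on a variety *negligible* if:

* the $F_k$ are constructible for one fixed stratification;
* their cohomology sheaves lie in a fixed finite range of degrees;
* at each point, their stalks have total dimension $o(d_k)$.

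Negligible sequences are clearly stable under pullbacks, cones, direct summands and ordinary truncations. They are stable under $Rf_*$ for any algebraic map $f$. Indeed, one stratification of the target serves for all $k$, and each stalk is computed on a finite simplicial complex independent of $k$. In particular, the total cohomology of a negligible sequence has dimension $o(d_k)$. They are also stable under perverse truncations, which are built from the preceding operations by induction on the strata [BBD, 1.4.10].

### 7.2 The proof

We have $\chi(X_k,P)=d_k\chi(X,P)$, so it suffices to treat $i\ne0$. By long exact sequences we may assume that $P$ is simple.

Regard $V_k$ as a local system on $X$. Write $\pi:X\to S$ for the projection and put $G_k=R\pi_*(P\otimes V_k)$. Then $H^*(X_k,P)=H^*(S,G_k)$. The pullback of $P$ to $X_k$ is semisimple, so
$$G_k\cong\bigoplus_aQ_k^a[-a]$$
with each $Q^a_k$ a semisimple perverse sheaf.

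Embed $S$ in projective space by a power of $L$. Let $j:S\to S^*$ be the inclusion in its closure, and let $\iota:\partial S\to S^*$ be the inclusion of the complement.

**Step 1. For $a\ne0$, the sequence $(Q^a_k)$ is negligible.**

Fix $s_0\in S$ and take $W,\Lambda,\Sigma$ from Lemma 5. The group $\Lambda$ injects into $\Gamma$, because $\pi$ has a section. The representation $V_k|_\Lambda$ is a sum of $d_k$ unitary characters.

The normalized counting measure of these characters has Fourier coefficients $\operatorname{tr}(\gamma|V_k)/d_k$. For $\gamma\ne1$ these eventually vanish, so the measures converge weakly to Haar measure. The unitary characters in $\Sigma$ form a closed null set. Hence only $o(d_k)$ of the characters lie in $\Sigma$.

The stalks of $R\pi_*(P\otimes L_\rho)$ have dimension bounded independently of $\rho$. So $G_k|_W=G'_k\oplus G''_k$, where $G_k'$ is perverse and $G_k''$ has stalks of dimension $o(d_k)$. For $a\neq0$, consider the composite on $W$
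$$Q_k^a[-a]\to G_k\to G''_k\to G_k\to Q^a_k[-a].$$
It induces the identity on ${}^pH^a$, so it is an isomorphism. Thus $Q_k^a[-a]|_W$ is a summand of $G_k''$, which proves the claim.

**Step 2. The map $H^*(S^*,j_{!*}Q^0_k)\to H^*(S,Q^0_k)$ has kernel and cokernel of dimension $o(d_k)$.**

By [BBD, 1.4.23], the cone of $j_{!*}Q_k^0\to Rj_*Q_k^0$ is $\iota_*{}^p\tau_{\ge0}\,\iota^*Rj_*Q_k^0$. Since $Q^0_k$ is a summand of $G_k$, it suffices to prove that
$$\iota^*Rj_*R\pi_*(F\otimes V_k)$$
is negligible for every fixed $F\in D^b_c(X)$.

This triangulated category is generated by objects $Ru_*M$, where $u:U\to X$ is a smooth locally closed subvariety and $M$ is a local system. So assume $F=Ru_*M$. Choose an snc compactification $v:U\to\bar U$ such that $j\pi u$ extends to $p:\bar U\to S^*$. By proper base change, it suffices to bound the stalks of $Rv_*(M\otimes V_k)$ at points of $p^{-1}(\partial S)$.

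Such a stalk is $H^*(\mathbb Z^r,M\otimes V_k)$, where $\mathbb Z^r$ is the local fundamental group. The element $\gamma=(1,\dots,1)$ is the loop of an arc going to infinity in $S$. By (V2) it has infinite order in $\Gamma$. The minimal length of its orbits on $\Gamma/\Gamma_k$ therefore tends to infinity. The Hochschild–Serre spectral sequence for $\langle\gamma\rangle\subset\mathbb Z^r$ now gives
$$\dim H^*(\mathbb Z^r,M\otimes V_k)\le2^r\dim\ker(\gamma-1)\le2^r\operatorname{rk}M\cdot\#\{\text{orbits of }\gamma\}=o(d_k).$$

**Step 3. Cup product with $c_1(L)$ on $H^*(X,P\otimes V_k)$ has rank $o(d_k)$.**

By semialgebraic triviality at infinity, $X$ contains a compact semialgebraic set $K$ such that $H^*(X,P\otimes V)=H^*(K,P\otimes V)$ for all local systems $V$. Triangulate $K$ compatibly with $P$, and order the vertices. Represent $P|_K$ by a bounded complex of finite-rank sheaves that are constant on open simplices [KS, Theorem 8.1.11].

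For a representation $V$ of $\Gamma$, let $(C^\bullet(V),\delta)$ be the total simplicial cochain complex with coefficients in $P\otimes V$. Its differentials are matrices over $\mathbb C[\Gamma]$ that do not depend on $V$.

Homotope $K\to S$ to be smooth on each simplex, and integrate the forms in (V1). We obtain a $2$-cocycle $c$ on $K$ representing $c_1(L)$. We also obtain a *bounded* $1$-cochain $b$ on the $\Gamma$-cover $\tilde K$, whose coboundary is the lift of $c$.

Define $\Psi$ on $C^m\oplus C^{m+1}$ by
$$\Psi(x,y)=(\delta x,\ c\cup x+\delta y).$$
This is again a matrix over $\mathbb C[\Gamma]$. There is an exact sequence
$$0\to\ker\delta^{m+1}\to\ker\Psi\to\ker\delta^m\xrightarrow{\ c\,\cup\ }H^{m+2}.$$
For $V=V_k$, the rank of $c$ on $H^m$ is therefore
$$\dim\ker\delta^m+\dim\ker\delta^{m+1}-\dim\ker\Psi.\tag{6}$$

For $V=\ell^2(\Gamma)$, the complex consists of the square-summable cochains on $\tilde K$. If $x$ is such a cocycle, then $b\cup x$ is square-summable and $c\cup x=\delta(b\cup x)$. So the last map in the sequence is zero. By additivity, the von Neumann version of (6) vanishes. Lück approximation shows that (6) is $o(d_k)$.

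**Step 4. Conclusion.**

Cup product with $c_1(L)$ respects the decomposition of $G_k$. By Step 3, it has rank $o(d_k)$ on $H^*(S,Q^0_k)$. By Step 2, the hyperplane class has rank $o(d_k)$ on $H^*(S^*,j_{!*}Q^0_k)$.

The perverse sheaf $j_{!*}Q_k^0$ is semisimple. Hard Lefschetz therefore gives
$$\dim H^i(S^*,j_{!*}Q^0_k)=o(d_k)\qquad(i\ne0).$$
Step 2 gives the same bound for $H^i(S,Q_k^0)$. Step 1 then gives it for $H^i(S,G_k)=H^i(X_k,P)$. ∎

## References

[AM] M. Akdenizli, S. Memariansorkhabi, *Euler characteristics of perverse sheaves on complex ball quotients*, arXiv:2611.31124.

[AMP] D. Arapura, C. Mese, D. Patel, *A higher dimensional log Riemann–Hurwitz inequality and rigidity of covers*, arXiv:2609.13081.

[AMSS] P. Aluffi, L. Mihalcea, J. Schürmann, C. Su, *Positivity of Segre–MacPherson classes*, in Facets of Algebraic Geometry I, Cambridge, 2022.

[AP] D. Arapura, D. Patel, *Nonnegativity of signed Euler characteristics of moduli of curves and abelian varieties*, arXiv:2408.15788.

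[Ar] D. Arapura, *Euler characteristics of Kollár-hyperbolic varieties*, arXiv:2509.04607.

[AT] M. Akdenizli, Q.-A. Tran, *Perverse Euler characteristics of Hermitian locally symmetric spaces*, arXiv:2609.10946.

[AW] D. Arapura, B. Wang, *Perverse sheaves on varieties with large fundamental groups*, J. Differential Geom. 129 (2025).

[BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).

[BBT] B. Bakker, Y. Brunebarbe, J. Tsimerman, *o-minimal GAGA and a conjecture of Griffiths*, Invent. Math. 232 (2023).

[CK] E. Cattani, A. Kaplan, *Polarized mixed Hodge structures and the local monodromy of a variation of Hodge structure*, Invent. Math. 67 (1982).

[CKS] E. Cattani, A. Kaplan, W. Schmid, *Degeneration of Hodge structures*, Ann. of Math. 123 (1986).

[Di] A. Dimca, *Sheaves in Topology*, Springer, 2004.

[Dv] S. Diverio, *Segre forms and Kobayashi–Lübke inequality*, Math. Z. 283 (2016).

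[DW] Y. Deng, B. Wang, *Linear Chern–Hopf–Thurston conjecture*, arXiv:2405.12012.

[Fi] S. Finski, *On characteristic forms of positive vector bundles, mixed discriminants, and pushforward identities*, J. London Math. Soc. 106 (2022).

[FK] J. Franecki, M. Kapranov, *The Gauss map and a noncompact Riemann–Roch formula for constructible sheaves on semiabelian varieties*, Duke Math. J. 104 (2000).

[Gp] *Griffiths positivity does not imply positivity of the top Chern form*, arXiv:2610.05931.

[Gr] M. Gromov, *Kähler hyperbolicity and $L_2$-Hodge theory*, J. Differential Geom. 33 (1991).

[Hu] C. Hummel, *Rank one lattices whose parabolic isometries have no rotational part*, Proc. Amer. Math. Soc. 126 (1998).

[Ja] A. Jaikin-Zapirain, *The base change in the Atiyah and the Lück approximation conjectures*, Geom. Funct. Anal. 29 (2019).

[Ko] J. Kollár, *Subadditivity of the Kodaira dimension: fibers of general type*, Adv. Stud. Pure Math. 10 (1987).

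[KS] M. Kashiwara, P. Schapira, *Sheaves on Manifolds*, Springer, 1990.

[KW] T. Krämer, R. Weissauer, *Vanishing theorems for constructible sheaves on abelian varieties*, J. Algebraic Geom. 24 (2015).

[LMW] Y. Liu, L. Maxim, B. Wang, *Aspherical manifolds, Mellin transformation and a question of Bobadilla–Kollár*, J. Reine Angew. Math. 781 (2021).

[Lü] W. Lück, *Approximating $L^2$-invariants by their finite-dimensional analogues*, Geom. Funct. Anal. 4 (1994).

[Ma] H. Masur, *The extension of the Weil–Petersson metric to the boundary of Teichmüller space*, Duke Math. J. 43 (1976).

[Mc] C. McMullen, *The moduli space of Riemann surfaces is Kähler hyperbolic*, Ann. of Math. 151 (2000).

[Moc] T. Mochizuki, *Asymptotic behaviour of tame harmonic bundles and an application to pure twistor $D$-modules*, Mem. Amer. Math. Soc. 185 (2007).

[Mok] N. Mok, *Projective algebraicity of minimal compactifications of complex-hyperbolic space forms of finite volume*, Progr. Math. 296 (2012).

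[Mou] C. Mourougane, *Computations of Bott–Chern classes on $\mathbb P(E)$*, Duke Math. J. 124 (2004).

[Sch] W. Schmid, *Variation of Hodge structure: the singularities of the period mapping*, Invent. Math. 22 (1973).

[Sn] C. Schnell, *Holonomic $D$-modules on abelian varieties*, Publ. Math. IHÉS 121 (2015).

[W1] S. Wolpert, *Chern forms and the Riemann tensor for the moduli space of curves*, Invent. Math. 85 (1986).

[W2] S. Wolpert, *Geometry of the Weil–Petersson completion of Teichmüller space*, Surv. Differ. Geom. 8 (2003).

[W3] S. Wolpert, *Cusps and the family hyperbolic metric*, Duke Math. J. 138 (2007).

[W4] S. Wolpert, *Geodesic-length functions and the Weil–Petersson curvature tensor*, J. Differential Geom. 91 (2012).

[We] R. Weissauer, *Degenerate perverse sheaves on abelian varieties*, arXiv:1204.2247.

[WZ] L. Wu, P. Zhou, *Log $\mathcal D$-modules and index theorems*, Forum Math. Sigma 9 (2021).

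[Xi] M. Xia, *Non-pluripolar products on vector bundles and Chern–Weil formulae*, arXiv:2210.15342.
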